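\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reflgood}{\mathrm{refl\text{-}good}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\et}{\text{\'et}}

\title[Stability under pullback via endomorphisms]{Stability of twisted sheaves under pullback and the Galois action on endomorphisms}
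\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two stability theorems of Patel and Wei{\ss}mann for reflexive twisted sheaves on a normal projective variety. The first says that covers with no quasi-\'etale part preserve slope-stability. The second says that, in each rank, a single quasi-\'etale cover decides whether stability survives on all covers prime to the characteristic. Both follow from the fact that an endomorphism of the Galois pullback of a stable sheaf is determined by its value at one point.
\end{abstract}

\maketitle

\section{Introduction}

A slope-stable vector bundle may become strictly semistable on a finite separable cover. This cannot happen if the cover is \emph{genuinely ramified}, meaning that it has no non-trivial \'etale subcover, by work of Biswas and Parameswaran \cite{bp} for curves and of Biswas, Das and Parameswaran \cite{bdp} in higher dimension. Wei{\ss}mann \cite{fun} then found, for each rank, one \'etale cover that detects any loss of stability on covers prime to the characteristic.

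Patel and Wei{\ss}mann \cite{pw} extended both results to reflexive sheaves $\cV$ with a morphism $\theta:\cV\to\cV\otimes F$, for a fixed vector bundle $F$. The case $\theta=0$ of the first result is also treated by Langer \cite[Section 3.1]{langer}. The purpose of this note is to give a simpler proof of the theorems of \cite{pw} in their full generality. The first is \cite[Theorem 1.1]{pw}.

\begin{theorem}[Section \ref{sec:ramified}]\label{main1}
Let $\pi:Y\to X$ be a cover of normal projective varieties and $F$ a vector bundle on $X$. Let $\cV$ be a reflexive $F$-twisted sheaf. Assume that
\begin{enumerate}[(a)]
\item $\cV$ is locally free and $\pi$ factors through no non-trivial \'etale cover of $X$, or
\item $\pi$ factors through no non-trivial quasi-\'etale cover of $X$.
\end{enumerate}
Then $\cV$ is slope-stable if and only if its reflexive pullback to $Y$ is slope-stable as a $\pi^*F$-twisted sheaf.
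\end{theorem}

The second contains \cite[Theorem 1.2]{pw} and its version in arbitrary characteristic $p$, \cite[Theorem 4.4]{pw}. If $p=0$, every cover counts as prime to $p$.

\begin{theorem}[Section \ref{sec:good}]\label{main2}
Let $X$ be a normal projective variety and $r\geq 2$. There are prime to $p$ Galois covers $X_{r,\reflgood}\to X$ and $X_{r,\good}\to X$, the first quasi-\'etale and the second \'etale, with the following property. For every vector bundle $F$ and every slope-stable reflexive $F$-twisted sheaf $\cV$ of rank $r$ on $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item The reflexive pullback of $\cV$ to every prime to $p$ cover is slope-stable.
\item The reflexive pullback of $\cV$ to $X_{r,\reflgood}$ is slope-stable.
\end{enumerate}
If $\cV$ is locally free, one may use $X_{r,\good}$ in (ii) instead. If $X$ is smooth, the two covers coincide.
\end{theorem}

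We do not revisit the applications to moduli spaces and the Hitchin morphism given in \cite[Section 5]{pw}.

\subsection*{Method of proofs}

Let $\cV$ be stable of rank $r$, and let $\cE$ be its reflexive pullback to a Galois cover with group $G$. Then $G$ acts on the algebra $A$ of endomorphisms of the twisted sheaf $\cE$. Since $\cE$ is polystable, an element of $A$ is determined by its value at any one point.

For Theorem \ref{main1}, note that over the locally free locus of $\cV$ the stabilizer of a point acts trivially on the fibre of $\cE$. It therefore acts trivially on $A$. Every destabilizing subsheaf is the image of an element of $A$, so it descends to a cover that is \'etale over this locus.

For Theorem \ref{main2}, note that $\dim A\leq r^2$. If $\cE$ is not stable, Jordan's theorem yields a subgroup of bounded index with a non-scalar common eigenvector $a\in A$. This subgroup permutes the at most $r$ eigensheaves of $a$, and each of them destabilizes $\cE$.

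In comparison, the proof of Theorem \ref{main1} in \cite{pw} follows the route of \cite{bp,bdp}, as does \cite{langer}. In the Galois case it proves that $Y\times_XY$ is connected (in codimension $1$), orders its components, embeds $\pi^*(\pi_*\cO_Y/\cO_X)$ modulo torsion into a sum of ideal sheaves, and deduces that pullback is fully faithful. A further argument treats non-Galois covers. The proof of Theorem \ref{main2} in \cite{pw}, following \cite{fun}, descends determinants by means of auxiliary cyclic covers, passes to a curve by a restriction theorem for stability, and kills a $2$-cocycle there using Tsen's theorem. None of these steps is needed here.

Several of our ingredients are known. In the proof of \cite[Theorem 2.4]{bdp}, the trivial action of stabilizers on fibres is applied to global sections of $\pi^*\pi_*\cO_Y$ modulo torsion, in order to show that $Y\times_XY$ is connected. The use of Jordan's theorem and the shape of the good cover are due to Wei{\ss}mann \cite{fun}. Lemmas \ref{descent}, \ref{splitting} and \ref{finite} are standard, compare \cite[Section 3.2]{hl}, \cite[Lemmas 2.4 and 3.2]{fun} and \cite[Sections 2 and 3.1]{pw}; we include their proofs. The simplification consists in applying both the stabilizer argument and Jordan's theorem directly to $A$.

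\section*{Notation}

All varieties are integral and defined over an algebraically closed field $k$ of characteristic $p\geq0$. Throughout, $X$ is a polarized normal projective variety and $F$ is a vector bundle on $X$. We assume $\dim X\geq 1$, as there is nothing to prove for a point. An open subset is \emph{big} if it contains all points of codimension at most $1$.

A \emph{cover} $\pi:Y\to X$ is a finite surjective separable morphism from a normal variety, and $Y$ carries the pulled back polarization. The cover is \emph{quasi-\'etale} if it is \'etale over a big open subset, \emph{Galois} if its function field extension is, and \emph{prime to $p$} if $p$ does not divide the degree of its Galois closure. We write $\cV_{\mid Y}:=(\pi^*\cV)^{\vee\vee}$ for the reflexive pullback. It is transitive in towers, and it is the usual pullback wherever $\cV$ is locally free.

\section{Twisted sheaves on a Galois cover}

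This section leads to Lemma \ref{key}, from which both theorems are deduced. We freely use the following basic facts about sheaves on $X$, see \cite[Section 1]{har} and \cite[Chapter 1 and Lemma 3.2.1]{hl}.

\begin{itemize}
\item A torsion-free sheaf is locally free on a big open subset. A morphism of reflexive sheaves is an isomorphism if it is one on a big open subset.
\item The saturated subsheaves of a reflexive sheaf, that is, those with torsion-free quotient, are reflexive. They correspond bijectively to the subspaces of the generic fibre.
\item The degree is integer valued, additive, and bounded above on the subsheaves of a given sheaf. For torsion-free sheaves $\cW\subseteq\cW'$ of equal rank we have $\deg\cW\leq\deg\cW'$, with equality only if they agree on a big open subset.
\item Reflexive pullback multiplies the slope $\mu=\deg/\rk$ by the degree of the cover.
\end{itemize}

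\begin{definition}[Twisted sheaves and stability]
An \emph{$F$-twisted sheaf}, or \emph{twisted sheaf} for short, is a coherent sheaf $\cV$ with an $\cO_X$-linear map $\theta:\cV\to\cV\otimes F$. Morphisms are required to commute with $\theta$. A subsheaf $\cW$ is \emph{twisted} if $\theta(\cW)\subseteq\cW\otimes F$. On a cover $Y$ we twist by $F_{\mid Y}$.

A non-zero reflexive twisted sheaf $\cV$ is \emph{stable} (resp.\ \emph{semistable}) if $\mu(\cW)<\mu(\cV)$ (resp.\ $\leq$) for all twisted subsheaves with $0<\rk\cW<\rk\cV$. We call a saturated twisted subsheaf $0\neq\cW\subsetneq\cV$ \emph{destabilizing} if $\mu(\cW)\geq\mu(\cV)$.
\end{definition}

For a saturated subsheaf $\cW$, being twisted can be checked at the generic point, because $(\cV/\cW)\otimes F$ is torsion-free. In particular, the saturation of a twisted subsheaf is twisted. Hence $\cV$ is stable if and only if it has no destabilizing subsheaf.

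If $Z\to X$ is Galois with group $G$, then $G$ acts on $\cV_{\mid Z}$ compatibly with $\theta_{\mid Z}$ and preserves the polarization. Thus it permutes the twisted subsheaves, preserving their ranks and degrees.

\begin{lemma}[Descent]\label{descent}
Let $Y\to X$ be a cover and $\cV$ a reflexive twisted sheaf on $X$. Destabilizing subsheaves of $\cV$ pull back to destabilizing subsheaves of $\cV_{\mid Y}$. If the cover is Galois with group $G$, a destabilizing subsheaf of $\cV_{\mid Y}$ arises in this way if and only if it is $G$-invariant.
\end{lemma}

\begin{proof}
Let $K\subseteq L$ be the function fields. A saturated subsheaf $\cW\subseteq\cV$ is a subbundle on a big open subset, whose preimage in $Y$ is big. So $\cW_{\mid Y}$ is the saturated subsheaf of $\cV_{\mid Y}$ with generic fibre $\cW_K\otimes_KL$. It is twisted, resp.\ destabilizing, exactly when $\cW$ is. In the Galois case, a subspace of $\cV_K\otimes_KL$ is defined over $K$ if and only if it is $G$-invariant.
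\end{proof}

For the rest of this section, let $\cV$ be a \emph{stable} reflexive twisted sheaf of rank $r$ on $X$, and let $Z\to X$ be a Galois cover with group $G$. Put
\[
\cE:=\cV_{\mid Z},\qquad A:=\End(\cE,\theta_{\mid Z}).
\]
The group $G$ acts on the $k$-algebra $A$ by $a\mapsto gag^{-1}$. The next proof is the one familiar from Clifford's theorem in representation theory.

\begin{lemma}[Splitting]\label{splitting}
The twisted sheaf $\cE$ is semistable, and it is a direct sum of stable reflexive twisted sheaves of slope $\mu(\cE)$. Every destabilizing subsheaf of $\cE$ is the image of an idempotent of $A$.
\end{lemma}

\begin{proof}
Let $m\geq\mu(\cE)$ be the largest slope of a non-zero twisted subsheaf of $\cE$. Call a saturated twisted subsheaf $\cW$ \emph{extremal} if $\deg\cW=m\rk\cW$. Choose a non-zero extremal $\cS$ of least rank. Then $\cS$ and its translates $g\cS$, $g\in G$, are stable of slope $m$.

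Let $\cW$ be extremal and let $\cT$ be a translate of $\cS$ not contained in $\cW$. Then $\cW\cap\cT$ is a proper saturated twisted subsheaf of $\cT$, and
\[
\deg(\cW\cap\cT)=\deg\cW+\deg\cT-\deg(\cW+\cT)\geq m\rk(\cW\cap\cT).
\]
As $\cT$ is stable, $\cW\cap\cT=0$. So $\cW+\cT=\cW\oplus\cT$ is reflexive of slope $m$. By the maximality of $m$ it agrees with its saturation on a big open subset, hence everywhere. It is therefore extremal again. Repeating this step, we enlarge any extremal $\cW$ to an extremal subsheaf
\[
\cW'=\cW\oplus g_1\cS\oplus\dots\oplus g_n\cS
\]
that contains all translates of $\cS$.

For $\cW=0$ we get $\cW'=\sum_{g\in G}g\cS$, which is $G$-invariant. By Lemma \ref{descent} and the stability of $\cV$ it is not destabilizing, so it equals $\cE$. This gives $m=\mu(\cE)$ and the first claim. It also shows that $\cW'=\cE$ for every extremal $\cW$. Since $m=\mu(\cE)$, every destabilizing subsheaf is extremal, and thus a direct summand of the twisted sheaf $\cE$.
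\end{proof}

\begin{lemma}[Evaluation at a point]\label{key}
For every closed point $z\in Z$, the map $A\to\End_k(\cE\otimes k(z))$, $a\mapsto a(z)$, is injective. Consequently:
\begin{enumerate}[(i)]
\item We have $\dim_kA\leq r^2$.
\item If $\cV$ is locally free at the image of $z$, then the stabilizer $G_z$ acts trivially on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cE=\bigoplus_i\cS_i$ as in Lemma \ref{splitting}. A non-zero $a\in A$ has a non-zero component $\varphi:\cS_j\to\cS_i$. As source and target are stable of the same slope, $\varphi$ is injective and its image has the rank and degree of $\cS_i$. So $\varphi$ is an isomorphism on a big open subset, and by reflexivity everywhere. Hence $\varphi(z)\neq0$, and $a(z)\neq0$.

For (i), choose $z$ where $\cE$ is locally free. For (ii), pull back a basis of $\cV$ near the image of $z$ to a $G$-invariant local basis of $\cE$. In this basis $a$ is a matrix of functions $(f_{ij})$, and $gag^{-1}$ is the matrix $(f_{ij}\circ g^{-1})$. If $g$ fixes $z$, the two have the same value at $z$, so $gag^{-1}=a$.
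\end{proof}

\section{Ramification and stability}\label{sec:ramified}

We now show that ramification over the locally free locus of a stable sheaf is never responsible for a loss of stability. Both cases of Theorem \ref{main1} follow at once.

\begin{lemma}\label{unramified}
Let $\cV$ be a stable reflexive twisted sheaf on $X$, and let $U\subseteq X$ be its locally free locus. Let $Y\to X$ be a cover such that $\cV_{\mid Y}$ is not stable. Then there is an intermediate cover $Y\to Y'\to X$ such that $Y'\to X$ is \'etale over $U$ and $\cV_{\mid Y'}$ is not stable.
\end{lemma}

\begin{proof}
Let $Z\to X$ be the Galois closure of $Y\to X$, with group $G$, and write $Y=Z/H$. Let $\cE$ and $A$ be as above, and let $N\subseteq G$ be the kernel of the action on $A$. Set $Y':=Z/HN$.

By Lemma \ref{key} (ii), $N$ contains the stabilizers of all closed points over $U$. So $G/N$ acts freely on the closed points of $Z/N$ over $U$. The quotient map of a free action of a finite group is \'etale \cite[Section 7]{mum}. Hence $Z/N\to X$ is \'etale over $U$, and so is the intermediate cover $Y'\to X$.

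A destabilizing subsheaf of $\cV_{\mid Y}$ pulls back to an $H$-invariant destabilizing subsheaf $\cW\subset\cE$. By Lemma \ref{splitting}, $\cW$ is the image of an element of $A$, so it is $N$-invariant as well. By Lemma \ref{descent}, applied to $Z\to Y'$, it descends to a destabilizing subsheaf of $\cV_{\mid Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\cV_{\mid Y}$ is stable, then so is $\cV$, by Lemma \ref{descent}. Suppose that $\cV$ is stable and $\cV_{\mid Y}$ is not. The cover $Y'\to X$ of Lemma \ref{unramified} is non-trivial, because $\cV_{\mid Y'}$ is not stable. It is quasi-\'etale because $U$ is big, and it is \'etale if $\cV$ is locally free. Thus neither (a) nor (b) can hold.
\end{proof}

\section{The good cover}\label{sec:good}

In this section we bound the degree of a cover on which stability is lost, and deduce Theorem \ref{main2}. As in \cite{fun,pw}, the group theoretic input is Jordan's theorem.

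\begin{theorem}[Jordan \cite{jor}; Brauer--Feit \cite{bf} for $p>0$]\label{jordan}
For each $n$ there is a constant $J(n)$ such that every finite subgroup of $\GL_n(k)$ of order not divisible by $p$ has an abelian subgroup of index at most $J(n)$.
\end{theorem}

\begin{lemma}\label{bounded}
Let $\cV$ be a stable reflexive twisted sheaf of rank $r$ on $X$. If $\cV$ fails to be stable on some prime to $p$ cover, then it fails to be stable on a prime to $p$ cover of degree at most $rJ(r^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{descent} we may replace the given cover by its Galois closure $Z\to X$. Let $G$, $\cE$ and $A$ be as before. Since $\cE$ is not stable, Lemmas \ref{splitting} and \ref{key} (i) give $2\leq\dim A\leq r^2$. By Theorem \ref{jordan}, some subgroup $B\subseteq G$ of index at most $J(r^2)$ has abelian image in $\GL(A)$. As $p$ does not divide $|B|$, the space $A$ has a basis of common eigenvectors of $B$. One of them, say $a$, is not a scalar. Write $gag^{-1}=\chi(g)a$ for $g\in B$, where $\chi(g)\in k^*$.

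The element $a$ is annihilated by a non-zero polynomial over $k$, so $\cW:=\ker(a-\lambda)$ is non-zero for some $\lambda\in k$. The quotient $\cE/\cW$ is isomorphic to the image of $a-\lambda$, a non-zero twisted subsheaf of the semistable sheaf $\cE$. It is therefore torsion-free of slope at most $\mu(\cE)$, and $\cW$ is destabilizing.

For $g\in B$ we have
\[
g\cW=\ker(gag^{-1}-\lambda)=\ker\bigl(a-\chi(g)^{-1}\lambda\bigr).
\]
Since $a$ has at most $r$ eigenvalues on the generic fibre of $\cE$, the stabilizer $P\subseteq B$ of $\cW$ has index at most $r$ in $B$. So $Z/P\to X$ is a prime to $p$ cover of degree at most $rJ(r^2)$. By Lemma \ref{descent}, $\cW$ descends to a destabilizing subsheaf of $\cV_{\mid Z/P}$.
\end{proof}

\begin{lemma}\label{finite}
In each degree, the quasi-\'etale covers of $X$ fall into finitely many isomorphism classes.
\end{lemma}

\begin{proof}
By purity of the branch locus \cite[X, 3.1]{sga1}, restriction and normalization identify quasi-\'etale covers of $X$ with connected finite \'etale covers of the smooth locus $X_{sm}$. So it suffices to show that $\pi_1^{\et}(X_{sm})$ is topologically finitely generated.

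Embed $X\subseteq\mathbb{P}^n$. As $X_{sm}$ is big, Bertini's theorem gives a linear subspace of codimension $\dim X-1$ that meets $X$ in a smooth projective curve $C\subseteq X_{sm}$. We use Bertini's connectedness theorem: for a morphism $f:Y\to\mathbb{P}^n$ from a projective variety, the preimage of \emph{every} linear subspace of codimension less than $\dim f(Y)$ is connected. This holds in any characteristic, see \cite[Th\'eor\`eme 7.1]{jou} or \cite{mnp}. It shows that $C$ is connected, and that so is its preimage in every quasi-\'etale cover of $X$. Hence $\pi_1^{\et}(C)\to\pi_1^{\et}(X_{sm})$ is surjective. The source is topologically finitely generated by \cite[X, 2.6]{sga1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In a separable closure of $k(X)$, consider all extensions of $k(X)$ that define quasi-\'etale prime to $p$ covers of degree at most $rJ(r^2)$. By Lemma \ref{finite} there are finitely many. Let $X_{r,\reflgood}$ be the normalization of $X$ in their compositum. This cover is Galois, as the family is closed under conjugation. It is prime to $p$, as its group embeds into the product of the groups of the Galois closures. It is quasi-\'etale, as over $X_{sm}$ it is a component of a fibre product of \'etale covers. Using only \'etale covers, we obtain in the same way an \'etale prime to $p$ Galois cover $X_{r,\good}\to X$. For smooth $X$ the two agree by purity.

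Clearly (i) implies (ii), for either cover. Suppose that (i) fails. Applying Lemma \ref{bounded} and then Lemma \ref{unramified}, we find a quasi-\'etale prime to $p$ cover $Y'\to X$ of degree at most $rJ(r^2)$ on which $\cV$ is not stable. If $\cV$ is locally free, then $Y'\to X$ is \'etale. Thus $Y'$ is dominated by $X_{r,\reflgood}$, and in the locally free case also by $X_{r,\good}$. By Lemma \ref{descent}, (ii) fails.
\end{proof}

\begin{remark}
The good cover of \cite{pw} is built from the covers of degree at most $rJ(r)$. The constant plays no role in Theorem \ref{main2}, but the bound in Lemma \ref{bounded} can be lowered to $\max\{r,J(r)\}$, so that our method applies to that cover too. It suffices to find an idempotent $\varepsilon\neq0,1$ in $A$ fixed by a subgroup of at most this index, since $\ker\varepsilon$ is destabilizing.

By Lemma \ref{splitting} and Schur's lemma, $A\cong\prod_{i=1}^nM_{e_i}(k)$ with $\sum e_i\leq r$. If $n\geq2$, take for $\varepsilon$ one of the $n$ primitive central idempotents, which are permuted by $G$. If $n=1$, then $e:=e_1\geq2$, and $G$ acts through a subgroup of $\PGL_e(k)$. The preimage of this subgroup in $\SL_e(k)$ is finite of order not divisible by $p$, so it has an abelian subgroup of index at most $J(r)$. The latter is diagonalizable, hence commutes with an idempotent $\varepsilon\in M_e(k)$ of rank $1$.
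\end{remark}

\end{document}
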